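\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\Zp}{\mathbf Z_p}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\Kr}{\mathcal K_{\mathrm{rel}}}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathcal R}
\renewcommand{\O}{\mathcal O}
\newcommand{\vt}{\vartheta}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

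\title{Mazur's Eisenstein ideal, relative $K_2$ and a question of Merel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ and $p\geq5$ be primes with $N\equiv1 \pmod p$, let $I$ be Mazur's Eisenstein ideal and let $H_+$ be the even part of $H_1(X_0(N),\Zp)$. Lecouturier and Wang described $IH_+/I^2H_+$ by the $K_2$ of $\Q(\zeta_N)$, subject to a conjecture of Sharifi which is now a theorem. We describe the larger group $IH_+/I^3H_+$ by explicit symbols in the $K_2$ of $\Z[\zeta_N]$ relative to the prime above $N$. The exponent $3$ is optimal for a description of this kind. We also answer a question of Merel: we compute the canonical isomorphism from $IH_+/I^2H_+$ to $((\Z/N\Z)^\times\otimes\Zp)^{\otimes2}$ on Manin symbols, by dilogarithms in characteristic $N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout the paper, $N$ and $p$ are primes with $p\geq 5$ and $N\equiv1\pmod p$, and $n$ is the largest power of $p$ dividing $N-1$. Put $\Delta=(\Z/N\Z)^\times$ and $U=\Delta\otimes\Zp$. We write $U$ additively and denote by $\bar a\in U$ the class of $a\in\Delta$. Let $\T$ be the Hecke algebra of $H_1(X_0(N),\Zp)$. Its Eisenstein ideal $I$ is generated by $T_N-1$ and by the operators $\eta_\ell=T_\ell-\ell-1$, for $\ell\neq N$ prime. Let $H_+\subset H_1(X_0(N),\Zp)$ be the part fixed by complex conjugation and $x\mapsto x_+$ the projection onto it. The group $H_+$ is spanned by the modular symbols $\xi([a])=\{\infty,\frac aN\}_+$ for $a\in\Delta$.

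\begin{thm}[{Mazur \cite[II.9.7, II.16.6, II.18.8, II.18.10]{Mazur}}]\label{thm_Mazur}
We have $\T/I=\Z/n\Z$. After $I$-adic completion, $I$ is free of rank one over $\T$, and $\eta\mapsto\eta\{0,\infty\}$ is an isomorphism from $I$ to $H_+$. There is an isomorphism $\mu_1:H_+/IH_+\xrightarrow{\sim}U$ with $\mu_1(\xi([a]))=\bar a$.
\end{thm}

Since $\mu_1(\eta_\ell\{0,\infty\})=(\ell-1)\bar\ell$, this gives a canonical isomorphism
\begin{equation}\label{eq_mu2}
\mu_2:IH_+/I^2H_+\xrightarrow{\sim}U\otimes U,\qquad \mu_2(\eta_\ell y)=(\ell-1)\,\bar\ell\otimes\mu_1(y).
\end{equation}
Merel \cite[p.~104]{Merel} asked what $\mu_2$ is in terms of the symbols $\xi([a])$.

This question was the starting point of Lecouturier and Wang \cite{LW1}. Let $\zeta=e^{2\pi i/N}$ and $\K=K_2(\Z[\zeta,\frac1{Np}])\otimes\Zp$. The ring $\Lambda=\Zp[\Delta]$ acts on $\K$, the element $a\in\Delta$ acting by $\sigma_a:\zeta\mapsto\zeta^a$. Let $J$ be its augmentation ideal. The map $\varpi$ of Busuioc \cite{Busuioc} and Sharifi \cite{Sharifi} sends the Manin symbol $[c,d]$ of $X_1(N)$ to the Steinberg symbol $\{1-\zeta^c,1-\zeta^d\}$. Lecouturier and Wang conjectured that lifting to a closed cycle on $X_1(N)$ and applying $\varpi$ gives an isomorphism
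\begin{equation}\label{eq_LW}
\overline\varpi:IH_+/I^2H_+\xrightarrow{\sim}J\K/J^2\K .
\end{equation}
(They twist Manin symbols by the Atkin--Lehner involution, which changes $\overline\varpi$ by a sign.) Using the method of Fukaya and Kato \cite{FK}, they proved this with coefficients in $\Z/p^s\Z$ for $p^s\mid n$, and with coefficients in $\Zp$ when $\prod_{k=1}^{(N-1)/2}k^k$ is trivial in $U$. They reduced the general case to the Eisenstein property of $\varpi$. That property has since been proved, by Sharifi and Venkatesh \cite{SV}, Lecouturier and Wang \cite{LW2} and Xu \cite{Xu}; see \cite{Survey} for an account. So (\ref{eq_LW}) is now a theorem.

It leaves two problems open. It says nothing about $I^2H_+$. Moreover, as noted in \cite[\S5]{LW1}, it does not answer Merel's question, because one still has to evaluate the Steinberg symbols in $J\K/J^2\K\simeq U\otimes U$. We treat both problems.

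For the first one, we replace $J\K=K_2(\Z[\zeta])\otimes\Zp$ by
$$\Kr=H^2_{\textnormal{\'et}}(\Z[\zeta,\tfrac1p],\,j_!\Zp(2)),$$
where $j$ is the inclusion of the locus on which $N$ is invertible. This is the \'etale form of the relative group $K_2(\Z[\zeta],(1-\zeta))\otimes\Zp$, and it surjects onto $J\K$. A unit $f$ congruent to $1$ at the primes above $N$ and an arbitrary unit $g$ have a relative symbol $\langle f,g\rangle$ (see \S\ref{sec_rel}). Put $\vt(z)=(1-z)(1-z^{-1})$. For $d\geq1$ prime to $N$ and $b$ prime to $d$, let
\begin{equation}\label{eq_Z}
Z(b/d)=\sum_{y^d=1,\ y\neq1}\left(\Big\langle\frac{\vt(\zeta y^b)^N}{\vt(y^{Nb})},\,\vt(y)\Big\rangle+\Big\langle\frac{\vt(\zeta^{1/d}y)}{\vt(y)},\,\vt(y^{Nb})\Big\rangle\right).
\end{equation}
Here $\zeta^{1/d}\in\mu_N$, and the sum stands for a trace down to $\Z[\zeta,\frac1{dp}]$.

\begin{thm}\label{thm_cube}
The group $IH_+$ is spanned by the symbols $\{\frac bd,\frac{b'}d\}_+$, with $d$ prime to $N$ and $b,b'$ prime to $d$. The differences $Z(b'/d)-Z(b/d)$ lie in $\Kr$, and there is an isomorphism
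$$\Phi:IH_+/I^3H_+\xrightarrow{\sim}\Kr/J^2\Kr,\qquad \{\tfrac bd,\tfrac{b'}d\}_+\longmapsto Z(b'/d)-Z(b/d).$$
For every prime $\ell\ne N$ we have $\Phi(\eta_\ell x)=-\frac{\ell-1}2(\sigma_\ell-1)\Phi(x)$. The composite of $\Phi$ with $\Kr/J^2\Kr\to J\K/J^2\K$ is $8\overline\varpi$.
\end{thm}

Thus (\ref{eq_LW}) is the reduction of Theorem \ref{thm_cube} modulo $J$, and the other graded piece is an isomorphism $I^2H_+/I^3H_+\simeq J\Kr/J^2\Kr$. On the target, $T_\ell$ acts as $\sigma_\ell^{1/2}+\ell\sigma_\ell^{-1/2}$. One would like such a description modulo every power of $I$. The next result shows that none exists beyond $I^3$, whatever $K$-group of $\Q(\zeta)$ is used.

\begin{prop}\label{prop_sharp}
Let $M$ be a $\Lambda$-module and $\psi_1,\psi_2:\Delta\to\Lambda^\times$ be characters. Let $\phi:IH_+\to M$ be a $\Zp$-linear map with $\phi(T_\ell x)=(\psi_1(\ell)+\ell\psi_2(\ell))\phi(x)$ for all primes $\ell\neq N$. Then $\phi(I^3H_+)=0$.
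\end{prop}

\begin{rem}
Proposition \ref{prop_sharp} is a form of the known fact that $I^2$ is the reducibility ideal of the completed Hecke algebra \cite{CE,WWE}; see also \cite{Wake}. That fact suggested Theorem \ref{thm_cube}.
\end{rem}

We turn to Merel's question. Fix a prime $\mathfrak p$ of $\overline\Q\subset\mathbf C$ above $N$, with valuation $\ord$ normalized by $\ord(1-\zeta)=1$. For $m$ a power of $p$, put $\zeta_m=e^{2\pi i/m}$. Let $\log:\overline\F_N^\times\to\Qp/\Zp$ be the homomorphism sending each $\zeta_m\bmod\mathfrak p$ to $1/m$. For $z\in\overline\Q^\times$, let $\log z$ be the logarithm of the reduction of $z/N^{\ord(z)/(N-1)}$. Let $E$ be the totally real field generated by the numbers $\cos(2\pi/d)$ for $d\leq N$. Since $E^\times/\pm1$ is free, we may choose a homomorphism
$$L:E^\times\to\Qp\quad\text{lifting }\log .$$
The formula $\iota(\bar a\otimes\bar b)=(N-1)L(a)L(b)$ defines an embedding $\iota:U\otimes U\hookrightarrow\Qp/\Zp$, which does not depend on $L$.

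Call $z\in E^\times$ \emph{admissible} if $\ord(z)\geq0$ and $\ord(1-z)=0$. We define its \emph{dilogarithm} $\R(z)\in\Qp/\Zp$ as follows. If $\ord(z)>0$, then $\R(z)=\frac12L(z)L(1-z)$. If $\ord(z)=0$, choose a finite field $\F_q$ containing $z\bmod\mathfrak p$, and let $m$ be the $p$-part of $q-1$. Let $x,y\in\overline\F_N$ be the $m$th roots of $z$ and $1-z$ with $\log x=L(z)/m$ and $\log y=L(1-z)/m$. Let $0\leq j<m$ be congruent to $(q-1)L(z)$ modulo $m$. Then
\begin{equation}\label{eq_R}
\R(z)=\frac{m}{2(q-1)}\log\left(\frac{y^j\prod_{k=0}^{m-1}(1-\zeta_m^kx)^{k(q-1)/m}}{\prod_{k=0}^{j-1}(1-\zeta_m^kx)}\right)+\frac{q-1}4L(z)L(1-z).
\end{equation}
This is independent of $q$ (Lemma \ref{lem_R}). For coprime positive integers $d\leq N$ and $b<N$, put
$$F(d,b)=\sum_{i=1}^{d-1}\sum_{k=1}^{b-1}\R\left(\frac{\sin^2(\pi i/d)}{\sin^2(\pi k/b)}\right).$$
Finally, let $B:\Q^\times\times\Q^\times\to\Qp/\Zp$ be any alternating bilinear form such that $B(z,1-z)=\R(z)$ for all admissible $z\in\Q$. Such forms exist, and the values we need are given by the finite recursion (\ref{eq_B}).

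\begin{thm}\label{thm_Merel}
For $0<a<N$, let $r_0=N,\ r_1=a,\ r_2,\dots,r_k=1$ be the successive remainders in Euclid's algorithm, and put
$$f(a)=\sum_{i=0}^{k-1}\Big(\tfrac12F(r_i,r_{i+1})+2B(r_i,r_{i+1})\Big).$$
Then $\xi([a])\mapsto f(a)$ defines a homomorphism $H_+/I^2H_+\to\Qp/\Zp$, and for every element $\sum_a\lambda_a\,\xi([a])$ of $IH_+$ we have
$$\iota\circ\mu_2\Big(\sum_a\lambda_a\,\xi([a])\Big)=\sum_a\lambda_af(a).$$
In particular, $\sum_a\lambda_a\,\xi([a])$ lies in $I^2H_+$ if and only if $\sum_a\lambda_a\bar a=0$ and $\sum_a\lambda_af(a)=0$.
\end{thm}

\begin{rem}
In the language of \cite{Lecouturier}, $f$ plays the role of the second higher Eisenstein element. The function $F$ is an analogue in characteristic $N$ of the Herglotz function at rational arguments, which Radchenko and Zagier \cite{RZ} express by dilogarithms of cyclotomic numbers. We do not have a similar numerical formula for $I^2H_+/I^3H_+\simeq U^{\otimes3}$. For that group we only have Theorem \ref{thm_cube}.
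\end{rem}

The proof of Theorem \ref{thm_cube} starts from the cocycle on $\Gm^2$ of Sharifi and Venkatesh \cite{SV}, written with pushforwards as in \cite{Xu}. The new step is to lift it to relative cohomology, by a rigidity argument near the origin in characteristic $N$ (\S\ref{sec_lift}). For Theorem \ref{thm_Merel} we use the $p$-adic \'etale dilogarithm of Nakamura and Wojtkowiak \cite{NW}, evaluated at a Frobenius element. The product in (\ref{eq_R}) is the cyclic quantum dilogarithm, which Calegari, Garoufalidis and Zagier \cite{CGZ} related to $K_3$. The lift $L$ plays the role of a flattening, as in \cite{Zickert}. The recursion for $B$ comes from Tate's computation of $K_2(\Q)$ \cite[\S11]{Milnor}, which Dan-Cohen and Wewers \cite{DW} used in a similar way for Coleman's dilogarithm.

\section{Cohomology relative to $N$}\label{sec_rel}

We use the following notation.
\begin{itemize}
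\item $\pi=1-\zeta$, and $\O=\Z[\zeta,\frac1{pM_0}]$, where $M_0$ is prime to $N$ and is enlarged when needed.
\item If $\X$ is of finite type over $\Z[\frac1p]$, then $\X_N$ is its reduced fibre at $N$, and $j:\X[\frac1N]\to\X$ is the inclusion.
\item $H^i(\X,k)=H^i_{\textnormal{\'et}}(\X,\Zp(k))$ and $H^i_!(\X,k)=H^i_{\textnormal{\'et}}(\X,j_!\Zp(k))$.
\item $\{f,g\}$ is the cup product of the Kummer classes of two units. By \cite{Tate} we identify $\K$ with $H^2(\Z[\zeta,\frac1{Np}],2)$, compatibly with symbols.
\item $\partial:\K\to U$ is the tame symbol $\{x,y\}\mapsto y^{\ord x}/x^{\ord y}\bmod\pi$. Its kernel is $H^2(\Z[\zeta,\frac1p],2)$.
\item A sum over the geometric points of a finite \'etale cover denotes the trace from that cover.
\end{itemize}
There is an exact sequence
\begin{equation}\label{eq_les}
H^{i-1}(\X_N,k)\to H^i_!(\X,k)\to H^i(\X,k)\to H^i(\X_N,k).
\end{equation}

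Call a unit $f$ on $\X$ \emph{principal} if $f=1$ on $\X_N$. As $H^0(\X_N,1)=0$, its Kummer class lifts uniquely to $H^1_!(\X,1)$. If $g$ is a unit on $\X[\frac1N]$, the product $j_!\Zp(1)\otimes Rj_*\Zp(1)\to j_!\Zp(2)$ therefore gives a class $\langle f,g\rangle\in H^2_!(\X,2)$. We set $\langle g,f\rangle=-\langle f,g\rangle$, which is consistent when both units are principal. If $f,f',g,g'$ are units on $\X[\frac1N]$ and $f'/f$, $g'/g$ are principal, put
$$\langle f':f,\ g':g\rangle=\langle f'/f,g'\rangle+\langle f,g'/g\rangle=\langle f'/f,g\rangle+\langle f',g'/g\rangle .$$
This class lifts $\{f',g'\}-\{f,g\}$. It is antisymmetric and bimultiplicative in the two pairs. It commutes with pullback and satisfies the projection formula for finite \'etale traces.

By the localization sequence, $H^2_!(\O,2)$ injects into the analogous group for a larger $M_0$, and $\Kr$ is the subgroup of classes with trivial residues at the primes dividing $M_0$ other than $p$. So \emph{a class in $H^2_!(\O,2)$ lies in $\Kr$ as soon as its image in $H^2(\O[\frac1N],2)$ lies in $\K$}.

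\begin{lem}\label{lem_orders}
Let $M$ be $\K$ or $\Kr$. Then $M/JM$ is cyclic of order $n$, and $M/J^2M$ has order $n^2$. The image of $\Kr$ in $\K$ is $\ker\partial=J\K$. There is an isomorphism
$$\partial_2:J\K/J^2\K\xrightarrow{\sim}U\otimes U,\qquad(\sigma_a-1)k\mapsto\bar a\otimes\partial k.$$
\end{lem}

\begin{proof}
Let $\Lambda'$ be the group ring of the maximal $p$-quotient of $\Delta$. It is a direct factor of $\Lambda$ and surjects onto $\Lambda/J^2$. View a finitely generated $\Lambda'$-module $A$ as a lisse sheaf on $\Z[\frac1{Np}]$. Let $h^i(A)$ be $H^i(\Z[\frac1{Np}],A(2))$ if $M=\K$, and $H^i(\Z[\frac1p],j_!A(2))$ if $M=\Kr$. Then $h^2(\Lambda')=M\otimes_\Lambda\Lambda'$.

Since $p\geq5$, all the groups $H^i(\Z[\frac1p],2)$ vanish (recall that $K_2(\Z)=\Z/2\Z$ and $K_3(\Z)=\Z/48\Z$). Hence $h^i(\Zp)$ is $H^{i-1}(\F_N,1)$ in the first case and $H^{i-1}(\F_N,2)$ in the second. In both cases it is cyclic of order $n$ for $i=2$, and zero otherwise. By d\'evissage $h^3=0$, so $h^2$ is right exact and $M/J^kM=h^2(\Lambda/J^k)$ for $k=1,2$. As $J/J^2\simeq U$, we obtain an exact sequence
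$$0\to U\otimes M/JM\to M/J^2M\to M/JM\to0.$$
This gives the orders. The map $\partial$ is surjective and $\Delta$-invariant, so $\ker\partial=J\K$, and the sequence gives $\partial_2$. Finally, $\Kr$ surjects onto $\ker\partial$ by (\ref{eq_les}), because $H^2(\F_N,2)=0$.
\end{proof}

The next lemma is the rigidity statement on which our construction rests.

\begin{lem}\label{lem_rigid}
Let $\X\subset\mathbf A^2_\O$ be an open subscheme such that $\X_N$ is the complement of finitely many $\F_N$-rational lines. Let $c\in H^2_!(\X,2)$. Assume that for some non-empty open $V\subset\X$, the image of $c$ in $H^2(V,2)$ comes from $H^2(\O,2)$. Then $c$ comes from $H^2_!(\O,2)$.
\end{lem}

\begin{proof}
Since $H^2_!(\O,2)\to H^2(\O,2)$ is onto, we may assume that $c$ maps to $0$ in $H^2(V,2)$. By purity, the kernel of $H^2(\X,2)\to H^2(V,2)$ is generated by groups $H^0(D,1)$, with $D$ a regular open part of a divisor. These vanish, since a finitely generated field has finitely many roots of unity. By (\ref{eq_les}), $c$ comes from $H^1(\X_N,2)$. The group $H^1(\X_N\otimes\overline\F_N,\Zp(2))$ is a sum of copies of $\Zp(1)$ and has no Frobenius invariants. Thus $H^1(\X_N,2)=H^1(\F_N,2)$, which proves the lemma.
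\end{proof}

\begin{lem}\label{lem_sp}
Let $\mathcal C\subset\Spec\O[t]$ be an open neighbourhood of the section $t=0$. There is a homomorphism $\mathrm{sp}:H^2_!(\mathcal C[\frac1t],2)\to H^2_!(\O,2)$ which is evaluation at $t=0$ on the classes that extend to $\mathcal C$. If $f$ is a principal unit on $\mathcal C$ and $g$ is a unit on $\mathcal C[\frac1N]$, then $\mathrm{sp}\langle f,t^kg\rangle=\langle f(0),g(0)\rangle$.
\end{lem}

\begin{proof}
The sheaf $j_!\Zp$ is pulled back from $\O$. So relative purity gives a residue map $H^3_!(\mathcal C[\frac1t],3)\to H^2_!(\O,2)$. Let $\mathrm{sp}(c)$ be the residue of $t\cup c$. With the usual sign convention this is $c(0)$ when $c$ extends. The last formula follows from $t\cup t=0$.
\end{proof}

\section{The cocycle of Sharifi and Venkatesh}\label{sec_SV}

The results of this section are essentially contained in \cite{LW1,SV,Xu}. We give proofs because we need exact normalizations. We add the following notation.
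\begin{itemize}
\item $\tilde\Gamma_0\subset\GL_2(\Z)$ is the group of matrices which are upper triangular modulo $N$.
\item $[c,d]$ is the usual Manin symbol $\{\frac bd,\frac ac\}$ attached to $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$. On $X_1(N)$, the symbols with $c,d\in\Delta$ span the homology relative to the cusps above $0$. This is the domain of $\varpi$. The diamond operators are given by $\langle\ell\rangle[c,d]=[\ell c,\ell d]$.
\item $G=\Gm^2$, with coordinates $z_1,z_2$. A column vector $v=(a,c)\in\Z^2$ gives the cocharacter $v(t)=(t^a,t^c)$ and the cusp $\frac ac$. Integer matrices act on $G$ compatibly with their action on cocharacters.
\item $P_0=(\zeta,1)\in G$. A primitive vector $v$ is \emph{good} for $P\in\mu_N^2-\{1\}$ if $P\notin v(\Gm)$.
\end{itemize}

We also use some standard facts. The map $\mu_1$ sends the class of a matrix of $\Gamma_0(N)$ to the class of its upper left entry, so $\mu_1([c,d]_+)=\bar d-\bar c$. A maximal ideal of $\T$ containing all the $\eta_\ell$ contains $T_N-1$, because its semisimple residual representation is trivial on the decomposition group at $N$. As $T_N=-w_N$ is an involution, $T_N=1$ in the completion at this ideal. Hence \emph{$I$ is generated by the $\eta_\ell$}. Moreover $\xi([a])=w_N[a,1]_+$ is congruent to $[1,a]_+$ modulo $I^kH_+$ for all $k$.

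\begin{lem}\label{lem_group}
Let $\phi$ be a homomorphism from $\Gamma(N)$ to a finite abelian $p$-group.
\begin{enumerate}
\item If $\phi$ is invariant under conjugation by $\SL_2(\Z)$, then $\phi=0$.
\item The symbols $\{0,\gamma0\}_+$ for $\gamma\in\Gamma(N)$ span $IH_+$. If $\phi$ is invariant under conjugation by $\tilde\Gamma_0$, then it factors through $IH_+$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma$ be $\SL_2(\Z)$ or $\Gamma_0(N)$. The Sylow $p$-subgroups of $\Gamma/\Gamma(N)$ are cyclic, so $H_2(\Gamma/\Gamma(N),\Zp)=0$. The five-term exact sequence gives
$$H_1(\Gamma(N),\Zp)_\Gamma=\ker\big(H_1(\Gamma,\Zp)\to H_1(\Gamma/\Gamma(N),\Zp)\big).$$
For $\Gamma=\SL_2(\Z)$ this is zero. For $\Gamma=\Gamma_0(N)$, take coinvariants under $\mathrm{diag}(1,-1)$. This matrix acts as complex conjugation and inverts the parabolic classes. We obtain the kernel of $H_+\to U$, which is $IH_+$.
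\end{proof}

For independent $v,w\in\Z^2$, let $\Theta(v,w)$ be the pushforward of $\{\vt(x),\vt(y)\}$ under the isogeny $\Gm^2\to G$, $(x,y)\mapsto v(x)w(y)$. After inverting finitely many primes, it is a class in $H^2(G-v(\Gm)-w(\Gm),2)$. Since $\prod_{x^k=z}\vt(x)=\vt(z)=\vt(z^{-1})$, it depends only on the cusps defined by $v$ and $w$. We set it equal to $0$ if these cusps coincide. Clearly $\Theta(w,v)=-\Theta(v,w)$, and
\begin{equation}\label{eq_push}
\alpha_*\Theta(v,w)=\Theta(\alpha v,\alpha w)
\end{equation}
for every integer matrix $\alpha$ with $\det\alpha\neq0$. In particular, $\Theta(v,w)$ is fixed by the pushforward $[k]_*$ under the $k$th power map.

\begin{prop}\label{prop_three}
We have $\Theta(u,v)+\Theta(v,w)+\Theta(w,u)\in\Zp\{z_1,z_2\}$.
\end{prop}

\begin{proof}
Take the vectors primitive. Up to a fixed sign, the residue of $\Theta(v,w)$ is the function $v(t)\mapsto\vt(t)^2$ on $v(\Gm)$ and the function $w(t)\mapsto\vt(t)^{-2}$ on $w(\Gm)$. So the sum has no residues. By purity it extends to $G$ over some localization $A$ of $\Z[\frac1p]$. Now
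$$H^2(G_A,2)=H^2(A,2)\oplus H^1(A,1)^{\oplus2}\oplus\Zp\{z_1,z_2\},$$
and $[2]_*$ acts on the three summands by $4$, $2$ and $1$. The sum is fixed by $[2]_*$, and $p\geq5$.
\end{proof}

The class $\{z_1,z_2\}$ vanishes at $N$-torsion points. So for $P\in\mu_N^2-\{1\}$, the value $\Theta(v,w)(P)$ is an additive function of the path $\{v,w\}$ between cusps which are good for $P$. If $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$, then $g^{-1}P_0=(\zeta^d,\zeta^{-c})$. Hence the value at $P_0$ on the path $\{\frac bd,\frac ac\}$ is $\{\vt(\zeta^c),\vt(\zeta^d)\}=4\varpi([c,d])$. Two cusps which are not good for $P_0$ are never adjacent in the Farey graph, and the link of a vertex is connected. So any two good cusps are joined by a chain of unimodular paths through good cusps. We conclude that
\begin{equation}\label{eq_varpi}
\Theta(v,w)(P_0)=4\varpi(\{v,w\}).
\end{equation}
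For $\gamma\in\Gamma(N)$ and $w$ good for $P$, put $\Pi_0(\gamma,P)=\Theta(w,\gamma w)(P)$. We have
$$\Pi_0(g\gamma g^{-1},gP)=\Pi_0(\gamma,P)\quad(g\in\GL_2(\Z)),\qquad\Pi_0(\gamma,P^a)=\sigma_a\Pi_0(\gamma,P).$$
By (\ref{eq_varpi}), $\Pi_0(\cdot,P)$ is independent of $w$ and is a homomorphism from $\Gamma(N)$ to $\K$. Since $\partial\varpi([c,d])=\bar d-\bar c$, the map $\varpi$ sends closed cycles to $J\K$. Thus $\Pi_0$ takes values in $J\K$, and $\Pi_0(\cdot,P_0)$ is $\tilde\Gamma_0$-invariant modulo $J^2\K$. The image of $\Gamma(N)$ spans $H_1(X_1(N),\Zp)$, so Lemma \ref{lem_group} shows that $\varpi$ induces a map $\overline\varpi:IH_+\to J\K/J^2\K$.

\begin{prop}\label{prop_LW}
We have $\partial_2\circ\overline\varpi=-\mu_2$. In particular, (\ref{eq_LW}) is an isomorphism.
\end{prop}

\begin{proof}
The operator $T_\ell$ on $X_1(N)$ is given by $\ell+1$ matrices $\alpha$ of determinant $\ell$ which are congruent to $\left(\begin{smallmatrix}1&*\\0&\ell\end{smallmatrix}\right)$ modulo $N$. They fix $P_0$, and their kernels on $G$ are the $\ell+1$ subgroups of order $\ell$. So we have an equality of zero-cycles $\sum_\alpha\alpha^{-1}(P_0)=\ell\,(P_0)+[\ell]^{-1}(P_0^\ell)$. By (\ref{eq_push}) and (\ref{eq_varpi}), $\varpi\circ T_\ell=(\ell+\sigma_\ell)\varpi$.

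The operator $T_\ell-\ell\langle\ell\rangle-1$ kills the cusps above $0$. Hence $(T_\ell-\ell\langle\ell\rangle-1)[c,d]$ is a closed cycle lifting $\eta_\ell[c,d]$. Its image under $\varpi$ is $-(\ell-1)(\sigma_\ell-1)\varpi([c,d])$. Applying $\partial_2$ gives $-(\ell-1)\bar\ell\otimes\mu_1([c,d]_+)$, and we compare with (\ref{eq_mu2}).
\end{proof}

\section{Lifting the cocycle to $\Kr$}\label{sec_lift}

Let $D$ be the free $\Zp$-module on $\mu_N^2-\{1\}$, and $D^0$ its submodule of degree zero. They carry commuting actions of $\GL_2(\Z)$ and of $\Lambda$, with $\sigma_a[P]=[P^a]$. We extend $\Pi_0$ linearly to $D$. In this section we lift its restriction to $D^0$.

Call two primitive vectors $v,w$ \emph{transverse} if $d=\det(v,w)$ is prime to $N$. Every $P\in\mu_N^2-\{1\}$ can then be written uniquely as $v(x_P)w(y_P)$ with $x_P,y_P\in\mu_N$. Let $C(v,w)$ be the set of $(x,y)\neq(1,1)$ with $v(x)w(y)=1$. For such a point, $x$ and $y$ are both non-trivial $d$th roots of unity. Let $d_0$ be the integer congruent to $d$ modulo $N$ with $|d_0|<N/2$. Define, in $H^2_!(\O,2)$,
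$$Z(v,w;P)=\sum_{(x,y)\in C(v,w)}\big\langle\vt(xx_P):\vt(x),\ \vt(yy_P):\vt(y)\big\rangle+z(v,w;P),$$
where
$$z(v,w;P)=\begin{cases}\langle(d_0/d)^2,\vt(y_P)\rangle&\text{if }x_P=1,\\ \langle\vt(x_P),(d_0/d)^2\rangle&\text{if }y_P=1,\\0&\text{otherwise.}\end{cases}$$
This expression is antisymmetric in $v,w$, is invariant under the diagonal action of $\GL_2(\Z)$, and satisfies $Z(v,w;P^a)=\sigma_aZ(v,w;P)$. We extend it linearly to $D$.

\begin{prop}\label{prop_recip}
Let $w\equiv w'\pmod N$ be primitive vectors, and let $u$ and $v$ be transverse to $w$. Then
$$\big(Z(v,w';P)-Z(v,w;P)\big)-\big(Z(u,w';P)-Z(u,w;P)\big)$$
does not depend on $P\in\mu_N^2-\{1\}$.
\end{prop}

\begin{proof}
We realize the expression as a specialization of a class to which Lemma \ref{lem_rigid} applies.

\emph{Step 1: splitting the isogenies.} Choose $M\equiv1\pmod N$ divisible by the four determinants involved, and invert it in $\O$. Put $d=\det(v,w)$ and $d'=\det(v,w')$. Let $X,Y$ be the characters of $G$ with $v(X(z))\,w(Y(z))=z^M$. As linear forms on cocharacters,
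\begin{equation}\label{eq_XY}
X=M\det(\cdot,w)/d,\qquad Y=M\det(v,\cdot)/d .
\end{equation}
They are non-zero modulo $N$, and $X(P)=x_P$, $Y(P)=y_P$. By base change,
\begin{equation}\label{eq_split}
[M]^*\Theta(v,w)=\{\vt(X),\vt(Y)\}+\sum_{(x,y)\in C(v,w)}\{\vt(xX),\vt(yY)\}.
\end{equation}
Define $X',Y'$ in the same way from $(v,w')$. They are congruent to $X,Y$ modulo $N$. Make the same definitions with $u$ in place of $v$.

\emph{Step 2: a constant class.} Put $z_i=1-\pi s_i$. For each of our characters $X$, the function $(1-X)/\pi$ is regular on $\Spec\O[s_1,s_2,\frac1{z_1z_2}]$, and it reduces modulo $\pi$ to the non-zero linear form $X(s_1,s_2)$. Let $\X$ be the open subscheme on which these functions are invertible, as well as the norms of all the functions $\vt(xX)$, $\vt(yY)$ occurring in the sums (\ref{eq_split}). Then $\X_N$ is the complement of at most three rational lines. The units $\vt(X')/\vt(X)$ and $\vt(Y')/\vt(Y)$ are principal on $\X$. So we may define in $H^2_!(\X,2)$
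\begin{align*}
c_v={}&\sum_{C(v,w')}\langle\vt(xX'):\vt(x),\vt(yY'):\vt(y)\rangle-\sum_{C(v,w)}\langle\vt(xX):\vt(x),\vt(yY):\vt(y)\rangle\\
&+\langle\vt(X'):\vt(X),\ \vt(Y'):\vt(Y)\rangle,
\end{align*}
and similarly $c_u$. By (\ref{eq_split}), on a small open set the image of $c_v$ is $[M]^*(\Theta(v,w')-\Theta(v,w))$ plus a class from $H^2(\O,2)$. By Proposition \ref{prop_three} and Lemma \ref{lem_rigid}, there are $\lambda\in\Zp$ and $c\in H^2_!(\O,2)$ such that
\begin{equation}\label{eq_const}
c_v-c_u=\lambda\langle z_1,z_2\rangle+c .
\end{equation}

\emph{Step 3: specialization at $P$.} The point $P$ may lie on a removed divisor, so we approach it along a curve. Choose $\tau$ transverse to $u$, $v$ and $w$. Invert in $\O$ the values of the forms (\ref{eq_XY}) at $\tau$; they are prime to $N$. For a small neighbourhood $\mathcal C$ of $t=0$, the formula $t\mapsto P\cdot\tau(1-\pi t)$ defines a map $\mathcal C[\frac1t]\to\X$. Pull back (\ref{eq_const}) and apply $\mathrm{sp}$. The right side gives $c$, since $P$ is $N$-torsion.

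The two sums in $c_v$ extend over $t=0$. Their values there are the sums in $Z(v,w';P)$ and $Z(v,w;P)$. If $X(P)=1$ and $k$ is the value of the form $X$ at $\tau$, then $\vt(X)=-k^2\pi^2t^2(1+O(t))$ on the curve, and likewise for $Y$. By Lemma \ref{lem_sp} and (\ref{eq_XY}), the last term of $c_v$ therefore specializes to
$$\begin{cases}\big\langle(d/d')^2\rho^2,\vt(y_P)\big\rangle&\text{if }x_P=1,\\ \big\langle\vt(x_P),(d/d')^2\big\rangle&\text{if }y_P=1,\\ 0&\text{otherwise,}\end{cases}\qquad\text{where }\rho=\frac{\det(\tau,w')}{\det(\tau,w)}.$$
This is $z(v,w';P)-z(v,w;P)$, plus $\langle\rho^2,\vt(y_P)\rangle$ in the first case. In that case $P=w(y_P)$, so the extra term is the same for $u$ and for $v$. The expression in the proposition is thus equal to $c$ for every $P$.
\end{proof}

\begin{corr}\label{cor_pairing}
For $\gamma\in\Gamma(N)$ and $\varphi\in D^0$, the element
$$\Pi(\gamma,\varphi)=Z(v,\gamma w;\varphi)-Z(v,w;\varphi)$$
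is independent of the transverse pair $v,w$. It lies in $\Kr$ and lifts $\Pi_0(\gamma,\varphi)$. It is additive in $\gamma$ and $\Lambda$-linear in $\varphi$, and $\Pi(g\gamma g^{-1},g\varphi)=\Pi(\gamma,\varphi)$ for $g\in\GL_2(\Z)$.
\end{corr}

\begin{proof}
For $w\equiv w'\pmod N$, put $e(w,w')=Z(v,w';\varphi)-Z(v,w;\varphi)$. By Proposition \ref{prop_recip} this is independent of $v$. It is $\Gamma(N)$-invariant, because $\Gamma(N)$ fixes $\varphi$. Hence $\gamma\mapsto e(w,\gamma w)$ is a homomorphism. If $v$ and $w$ are transverse, then
$$e(w,\gamma w)=Z(\gamma^{-1}v,w;\varphi)-Z(v,w;\varphi)=-e(v,\gamma^{-1}v)=e(v,\gamma v).$$
Any two primitive vectors are transverse to a common third one, so $e(w,\gamma w)$ is independent of $w$. The equivariance properties follow from those of $Z$.

Let $\varphi=[P]-[P']$, and choose $v,w$ good for $P$ and $P'$. Then $Z(v,w;P)$ lifts
$$\Theta(v,w)(P)-\{\vt(x_P),\vt(y_P)\}-\sum_{C(v,w)}\{\vt(x),\vt(y)\}.$$
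The second term is the same for $w$ and $\gamma w$, and the third is the same for $P$ and $P'$. So $\Pi(\gamma,\varphi)$ lifts $\Pi_0(\gamma,\varphi)\in\K$, and hence lies in $\Kr$.
\end{proof}

\section{Proof of Theorem \ref{thm_cube} and Proposition \ref{prop_sharp}}

Put $Q=\sum_{\alpha\in\mu_N}[(\alpha,\zeta)]\in D$ and $\varphi_0=N[P_0]-Q\in D^0$. The divisor $[P_0]+Q$ contains exactly one generator of each subgroup of order $N$. It is therefore fixed by $\GL_2(\Z)$ modulo $JD$. Let $\mathcal N\subset D^0$ be the set of $\varphi$ such that $\Pi(\gamma,\varphi)\in J^2\Kr$ for all $\gamma\in\Gamma(N)$.

\begin{lem}\label{lem_null}
The module $\mathcal N$ contains $J^2D$ and $J\cdot([P_0]+Q)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_group} (i), if $\varphi\in D^0$ and $(g-1)\varphi\in\mathcal N$ for all $g\in\SL_2(\Z)$, then $\varphi\in\mathcal N$. We have $(g-1)J^2D\subset J^2D^0\subset\mathcal N$, so $J^2D\subset\mathcal N$. Next, $(g-1)J([P_0]+Q)\subset J^2D$, which gives the second inclusion.
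\end{proof}

Let $g\in\tilde\Gamma_0$ have diagonal entries $a,a'$ modulo $N$. Then $g[P_0]=\sigma_a[P_0]$, $gQ=\sigma_{a'}Q$ and $aa'=\pm1$. Since $(N-1)J\subset J^2$, we get
\begin{equation}\label{eq_inv}
(g-1)\varphi_0=N(\sigma_a-1)[P_0]-(\sigma_{a'}-1)Q\equiv(\sigma_a-1)([P_0]+Q)\equiv0\pmod{\mathcal N}.
\end{equation}
By Lemma \ref{lem_group} (ii), $\Pi(\cdot,\varphi_0)$ induces a map $\Phi:IH_+\to\Kr/J^2\Kr$.

\begin{proof}[Proof of Theorem \ref{thm_cube}]
\emph{Generators.} Let $\gamma\in\Gamma(N)$ and $\gamma0=\frac bd$, with $d\equiv1\pmod N$. Changing $d$ by a multiple of $Nb$ does not change $\{0,\frac bd\}$. So we may assume that $d$ is positive and prime to any given prime $\ell$. Since $\{0,\frac1d\}=[1,1]=0$, we have $\{0,\gamma0\}=\{\frac1d,\frac bd\}$. Conversely, the symbol $x=\{\frac bd,\frac{b'}d\}_+$ depends only on $b,b'$ modulo $d$. We may thus assume $b\equiv b'\pmod N$. Then some $\gamma\in\Gamma(N)$ sends $(b,d)$ to $(b',d)$, and $x$ is the class of $\gamma$. This proves the first assertion.

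\emph{The formula.} For $\alpha,\beta\in\mu_N$, put
$$W_{\alpha,\beta}(b/d)=\sum_{y^d=1,\ y\neq1}\big\langle\vt(\alpha y^b):\vt(y^b),\ \vt(\beta y):\vt(y)\big\rangle,$$
$$A(b/d)=W_{\zeta,1}(b/d),\qquad A'(b/d)=\sum_{\alpha\in\mu_N}W_{\alpha,\zeta^{1/d}}(b/d).$$
Take $v=(1,0)$ and $w=(b,d)$, so that $C(v,w)$ consists of the points $(y^{-b},y)$. As $\vt$ is even, $Z(v,w;P_0)$ and $Z(v,w;Q)$ equal $A(b/d)$ and $A'(b/d)$, up to terms $z$ which are the same for $b$ and $b'$. Write $A(x)=A(b'/d)-A(b/d)$, and similarly $A'(x)$. For $\lambda,\lambda'\in\Lambda$ with $\lambda[P_0]+\lambda'Q\in D^0$, we obtain
\begin{equation}\label{eq_AA}
\Pi(\gamma,\lambda[P_0]+\lambda'Q)=\lambda A(x)+\lambda'A'(x).
\end{equation}
Using $\prod_\alpha\vt(\alpha y^b)=\vt(y^{Nb})$, we see that $NA(b/d)-A'(b/d)$ is the element $Z(b/d)$ of (\ref{eq_Z}). Hence $Z(b'/d)-Z(b/d)$ lies in $\Kr$ and represents $\Phi(x)$.

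\emph{Hecke operators.} Let $\ell\nmid Nd$. The operator $T_\ell$ sends $\frac bd$, modulo $1$, to the sum of $\frac{\ell b}d$, of $\frac{\ell^{-1}b}d$, and of the $\ell-1$ cusps $\frac c{\ell d}$ with $c\equiv b\pmod d$ and $\ell\nmid c$. We claim that, up to a term independent of $b$,
\begin{equation}\label{eq_dist}
\sum_cW_{\alpha,\beta}(\tfrac c{\ell d})=\ell\,W_{\alpha,\beta}(\tfrac bd)+W_{\alpha^\ell,\beta^\ell}(\tfrac bd)-W_{\alpha^\ell,\beta}(\tfrac{\ell b}d)-W_{\alpha,\beta^\ell}(\tfrac{\ell^{-1}b}d).
\end{equation}
Write the summation variable on the left as $y\epsilon$, with $y\in\mu_d$ and $\epsilon\in\mu_\ell$. The terms with $y=1$ do not depend on $b$. The terms with $\epsilon=1$ give $(\ell-1)W_{\alpha,\beta}(b/d)$. In the remaining terms, summing over $c$ replaces $\vt(\alpha(y\epsilon)^c)$ by $\vt(\alpha^\ell y^{\ell b})/\vt(\alpha y^b)$, which does not involve $\epsilon$. By the projection formula, the trace over $\epsilon\neq1$ then replaces $\vt(\beta y\epsilon)$ by $\vt(\beta^\ell y^\ell)/\vt(\beta y)$. The same applies to the second members of the two pairs. Expanding by bimultiplicativity gives (\ref{eq_dist}).

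Put $\sigma=\sigma_\ell$ and $x'=\{\frac{\ell b}d,\frac{\ell b'}d\}_+$. Apply (\ref{eq_dist}) with $(\alpha,\beta)=(\zeta,1)$, and then with $\beta=\zeta^{1/\ell d}$ and all $\alpha$. We get
$$\Phi(T_\ell x)=N(\ell+\sigma)A(x)-(\ell\sigma^{-1}+1)A'(x)-\big(N(\sigma-1)A(x')-(\sigma^{-1}-1)A'(x')\big).$$
The last bracket lies in $J^2\Kr$ by (\ref{eq_inv}) and (\ref{eq_AA}). By Lemma \ref{lem_null}, modulo $\mathcal N$ we have $(\sigma-1)\varphi_0\equiv2(\sigma-1)[P_0]$ and
$$N(\ell+\sigma)[P_0]-(\ell\sigma^{-1}+1)Q\equiv(\ell+1)\varphi_0-(\ell-1)(\sigma-1)[P_0].$$
Therefore $\Phi(\eta_\ell x)=-\frac{\ell-1}2(\sigma_\ell-1)\Phi(x)$. The symbols $x$ with $\ell\nmid d$ span $IH_+$, so this holds on all of $IH_+$. In particular $\Phi(I^3H_+)=0$.

\emph{Bijectivity.} The homomorphism $\Pi_0(\cdot,[P_0]+Q)$ is $\SL_2(\Z)$-invariant modulo $J^2\K$, so it vanishes modulo $J^2\K$ by Lemma \ref{lem_group} (i). Hence the image of $\Phi$ in $J\K/J^2\K$ is given by $(N+1)\Pi_0(\cdot,P_0)$, that is, by $8\overline\varpi$. By Lemma \ref{lem_orders}, the map $\Kr/J\Kr\to J\K/J^2\K$ is bijective. So Proposition \ref{prop_LW} shows that $\Phi$ is surjective modulo $J$. Choose $\ell\not\equiv1\pmod p$ such that $\bar\ell$ generates $U$. The formula for $\Phi\circ\eta_\ell$ shows that the image of $\Phi$ contains $J\Kr/J^2\Kr$. Thus $\Phi$ is surjective. Its source $IH_+/I^3H_+$ and its target both have order $n^2$, by Theorem \ref{thm_Mazur} and Lemma \ref{lem_orders}.
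\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_sharp}]
Let $A$ be the quotient of $\Lambda$ by the annihilator of the image of $\phi$. Let $\T'\subset\T$ be generated by the $T_\ell$ for $\ell\neq N$. We have a ring homomorphism $\T'\to A$ sending $T_\ell$ to $\psi_1(\ell)+\ell\psi_2(\ell)$. Consider the two-dimensional Galois representation over $\T[\frac1p]$ attached to $J_0(N)$. Its trace $t$ takes values in $\T'$, and its determinant is the $p$-adic cyclotomic character $\chi$. By Chebotarev's theorem, $t$ maps to $\psi_1+\chi\psi_2$ in $A$. The identity $t(g)^2-t(g^2)=2\chi(g)$ gives $\psi_1\psi_2=1$ in $A$. The inertia group at $N$ acts unipotently and surjects onto $\Delta$. So for a generator $a$ of $\Delta$ we have $\psi_1(a)+\psi_1(a)^{-1}=2$, that is, $(\psi_1(a)-1)^2=0$. Every $\eta_\ell$ maps into the ideal generated by $\psi_1(a)-1$. Hence $\phi(\eta_\ell\eta_{\ell'}x)=0$ for all $x\in IH_+$.
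\end{proof}

\section{The dilogarithm in characteristic $N$}\label{sec_dilog}

In the last two sections we use the following notation.
\begin{itemize}
\item $m$ runs through the powers of $p$. We identify $\Zp(k)$ with $\Zp$ using $(\zeta_m)$, and $\chi$ is the cyclotomic character.
\item $\delta[z]=z\wedge(1-z)$. Exterior squares of multiplicative groups are tensored with $\Zp$.
\item For two linear forms $\alpha,\alpha'$, we put $(\alpha\wedge\alpha')(x\wedge y)=\alpha(x)\alpha'(y)-\alpha(y)\alpha'(x)$. We use the same formula for $(\alpha\wedge\alpha')(\delta[z])$ when $\alpha,\alpha'$ are only given on $z$ and $1-z$.
\item Given compatible roots $z^{1/m}$ and a Galois element $g$ fixing $z$, define $\kappa_g(z)\in\Zp$ by $g(z^{1/m})=\zeta_m^{\kappa_g(z)}z^{1/m}$.
\end{itemize}

We first recall the construction of \cite{NW} in a convenient form. Let $z\neq0,1$ lie in a number field $K$, and choose compatible roots of $z$ and of $1-z$. Identify $\Zp$ with the set of all compatible systems of roots of $z$, by $t\mapsto(\zeta_m^tz^{1/m})_m$. Then $g\in G_K$ acts by $t\mapsto\chi(g)t+\kappa_g(z)$. The rule $k+m\Zp\mapsto1-\zeta_m^kz^{1/m}$ is a distribution on this set, with values in $\overline\Q^\times$ and total mass $1-z$. By induction on $m$, lift it to a distribution $\lambda$ with values in $\varprojlim_{x\mapsto x^p}\overline\Q^\times$, whose total mass is the chosen system of roots of $1-z$. Then $\nu_g=g\lambda-\lambda$ is a cocycle with values in $\Zp(1)$-valued measures, and $\nu_g$ has mass $\kappa_g(1-z)$. Define a continuous cochain $G_K\to\Zp(2)$ by
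$$\rho_z(g)=\int_{\Zp}t\,d\nu_g-\tfrac12\kappa_g(z)\kappa_g(1-z).$$

\begin{lem}\label{lem_rho}
Up to a coboundary, $\rho_z$ does not depend on $\lambda$. Moreover:
\begin{enumerate}
\item $\rho_z(gh)-\rho_z(g)-\chi(g)^2\rho_z(h)=\frac12\chi(g)(\kappa_g\wedge\kappa_h)(\delta[z])$.
\item If the roots of $z$ and $1-z$ are multiplied by $\zeta_m^{e(z)}$ and $\zeta_m^{e(1-z)}$, then $\rho_z(g)$ changes by $\frac12(\chi(g)+1)(\kappa_g\wedge e)(\delta[z])$, up to a coboundary.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu$ be a $\Zp(1)$-valued measure of mass $\mu$. Then
$$\int t\,d(g\nu)=\chi(g)^2\int t\,d\nu+\chi(g)\kappa_g(z)\mu .$$
Two choices of $\lambda$ differ by a measure of mass $0$, which gives the first assertion. Point (i) follows from $\nu_{gh}=\nu_g+g\nu_h$ and $\kappa_{gh}=\kappa_g+\chi(g)\kappa_h$.

In (ii), $\kappa_g$ changes by $(\chi(g)-1)e$. To change the roots of $1-z$, add to $\lambda$ the Dirac measure at $0$ of mass $e(1-z)$. This adds $\chi(g)\kappa_g(z)e(1-z)$ to the integral. Changing the roots of $z$ then replaces $t$ by $t-e(z)$. Altogether, $\rho_z(g)$ changes by the stated amount minus $\frac12(\chi(g)^2-1)e(z)e(1-z)$.
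\end{proof}

Choose a Frobenius element $\mathrm{Fr}\in G_\Q$ at $\mathfrak p$ which fixes the real numbers $N^{1/m}$. This is possible because they generate an extension which is totally ramified at $N$. A lift $L(z)\in\Qp$ of $\log z$ amounts to a compatible system of roots of $z$, by the rule $\log z^{1/m}=L(z)/m$. If $g=\mathrm{Fr}^r$ fixes $z$ and $q=N^r$, then
\begin{equation}\label{eq_kappa}
\chi(g)=q,\qquad\kappa_g(z)=(q-1)L(z).
\end{equation}

\begin{lem}\label{lem_R}
The expression (\ref{eq_R}) does not depend on $q$. If $z$ is admissible and $g=\mathrm{Fr}^r$ fixes $z$, with $r\geq1$, then
$$\R(z)=\rho_z(g)/(N^{2r}-1)\quad\text{in }\Qp/\Zp .$$
If $\ord(z)=0$, then $\R(z)$ depends only on $z\bmod\mathfrak p$, $L(z)$ and $L(1-z)$. Adding $e(z),e(1-z)\in\Zp$ to these lifts adds $\frac12(L\wedge e)(\delta[z])$ to $\R(z)$. If moreover $z\bmod\mathfrak p\in\F_N$, then $(N-1)\R(z)=0$.
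\end{lem}

\begin{proof}
Put $q=N^r$ and $\R'(z)=\rho_z(g)/(q^2-1)$. Coboundaries do not affect $\R'(z)$. By Lemma \ref{lem_rho} (i) we have $\rho_z(g^k)=(1+q^2+\dots+q^{2k-2})\rho_z(g)$, so $\R'(z)$ is independent of $r$. By Lemma \ref{lem_rho} (ii) and (\ref{eq_kappa}), a change of lifts adds $\frac12(L\wedge e)(\delta[z])$ to $\R'(z)$.

Suppose that $\ord(z)>0$, so that $L(1-z)\in\Zp$. If $L(1-z)=0$, we can define $\lambda$ using the roots which are congruent to $1$ modulo $\mathfrak p$. Then $\nu_g=0$ and $\R'(z)=0$. Changing the lift gives $\R'(z)=\frac12L(z)L(1-z)$ in general.

Suppose that $\ord(z)=0$, and take $m,x,y,j$ as in (\ref{eq_R}) for this $q$. Let $u_k$, for $k\in\Z/m\Z$, be the reduction of the $m$th root of $1-\zeta_m^kz^{1/m}$ given by $\lambda$. Then $\prod_ku_k=y$ and $\zeta_m^{\nu_g(i+j+m\Zp)}=u_i^q/u_{i+j}$. We also have
$$\prod_{i=0}^{m-1}u_{i+j}^{\,i}=y^{-j}\prod_{k=0}^{m-1}u_k^k\,\prod_{k=0}^{j-1}u_k^m .$$
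Therefore
$$\zeta_m^{\int t\,d\nu_g}=\prod_{i=0}^{m-1}\Big(\frac{u_i^q}{u_{i+j}}\Big)^{i+j}=y^{(q-1)j}\cdot\frac{y^j\prod_{k=0}^{m-1}(1-\zeta_m^kx)^{k(q-1)/m}}{\prod_{k=0}^{j-1}(1-\zeta_m^kx)} .$$
Write the last fraction as $\zeta_m^\varepsilon$. Since $y^{q-1}=\zeta_m^{\kappa_g(1-z)}$, we get $\rho_z(g)\equiv\varepsilon+\frac12\kappa_g(z)\kappa_g(1-z)\pmod m$. Dividing by $q^2-1$ and using $q+1\equiv2\pmod m$, we find that $\R'(z)$ is the expression (\ref{eq_R}).

This computation applies to any algebraic $z$ with $z$ and $1-z$ units at $\mathfrak p$, and (\ref{eq_R}) involves $z$ only through its reduction and the two lifts. Replace $z$ by the Teichm\"uller lift of its reduction, which is fixed by $\mathrm{Fr}^r$ whenever $z\bmod\mathfrak p\in\F_{N^r}$. This shows that (\ref{eq_R}) is independent of $q$. Taking $r=1$ gives the last assertion.
\end{proof}

Let $\mathcal A$ be the free $\Zp$-module on the admissible elements of $E$. Extend $\delta$ and $\R$ linearly to $\mathcal A$. We call $\beta\in\mathcal A$ \emph{invariant} if it is fixed by $\Gal(E/\Q)$ as a formal sum.

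\begin{prop}\label{prop_vanish}
If $\beta\in\mathcal A$ is invariant and $\delta\beta=0$, then $\R(\beta)=0$.
\end{prop}

\begin{proof}
The homomorphism $L$ gives a multiplicative choice of roots on $E^\times$, so each $\kappa_g$, for $g\in G_E$, is linear. By Lemma \ref{lem_rho} (i), the corresponding combination $\rho_\beta$ of the $\rho_z$ is a cocycle. By Lemma \ref{lem_rho} (ii), its class in $H^1(E,\Zp(2))$ is the same for every multiplicative choice of roots. By transport of structure, this class is fixed by $\Gal(E/\Q)$. Since $H^0(E,\Zp(2))=0$, it comes from $H^1(\Q,\Zp(2))=H^1(\Z[\frac1p],2)=0$. So $\rho_\beta$ is a coboundary, and Lemma \ref{lem_R} gives $\R(\beta)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm_Merel}}

Let $K$ be $\Q$ or $\Q(\zeta)^+$. By Matsumoto's theorem, $K_2(K)\otimes\Zp$ is the quotient of $\bigwedge^2K^\times$ by the elements $\delta[z]$. Since $\delta[1-z]=\delta[1/z]=-\delta[z]$, the admissible $z$ suffice.

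We begin with the form $B$. By Proposition \ref{prop_vanish}, the rule $\delta[z]\mapsto\R(z)$, for admissible $z\in\Q$, is well defined on the kernel of $\bigwedge^2\Q^\times\to K_2(\Q)\otimes\Zp$. It extends to $\bigwedge^2\Q^\times$ because $\Qp/\Zp$ is divisible. So $B$ exists. By Tate's theorem \cite[Theorem 11.6]{Milnor}, the tame symbols identify $K_2(\Q)\otimes\Zp$ with $\bigoplus_\ell\F_\ell^\times\otimes\Zp$. Hence $B$ is unique up to adding characters of the tame symbols.

Let $\ell\leq N$ be prime, and suppose that $B$ is known on pairs of smaller primes. Let $0<g<\ell$ be a primitive root and $c_k$ the least positive residue of $g^k$ modulo $\ell$. Put $u_k=gc_k/c_{k+1}$ and $t_k=-\lfloor gc_k/\ell\rfloor/c_{k+1}$, so that $1-u_k=\ell t_k$. The numbers $u_k$ and the non-zero $t_k$ involve only primes smaller than $\ell$. We obtain
\begin{equation}\label{eq_B}
jB(\ell,g)-B(\ell,c_j)=\sum_{0\leq k<j,\ t_k\neq0}\big(\R(\ell t_k)-B(t_k,u_k)\big)\qquad(1\leq j\leq\ell-1).
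\end{equation}
The case $j=\ell-1$ determines $(\ell-1)B(\ell,g)$. Any solution may be taken for $B(\ell,g)$, since two solutions differ by a character of the tame symbol at $\ell$. The other cases then give $B(\ell,c)$ for all $0<c<\ell$.

The next result evaluates Steinberg symbols in $J\K/J^2\K$. We write $\mathrm{Tr}=\sum_{\tau\in\Delta}\sigma_\tau$.

\begin{prop}\label{prop_eval}
Let $\omega\in\bigwedge^2\Z[\zeta+\zeta^{-1}]^\times$, and denote by $\{\omega\}$ its image in $J\K$. If $\beta\in\mathcal A$ is invariant and $\delta\beta=\mathrm{Tr}\,\omega$, then
$$\R(\beta)=-\tfrac12\,\iota(\partial_2\{\omega\}).$$
\end{prop}

\begin{proof}
Let $K=\Q(\zeta)^+$. For $\tau\in\Delta$, let $L(\tau)$ be the value of $L$ on the least positive representative of $\tau$. Define linear forms on $K^\times$ by
$$L_\tau=L\circ\sigma_\tau,\qquad L^{(0)}=\sum_\tau L_\tau,\qquad L^{(1)}=\sum_\tau L(\tau)L_\tau .$$
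Since $\sigma_\tau(z)/z\equiv\tau^{\ord z}\pmod\pi$, we have
\begin{equation}\label{eq_Ltau}
L_\tau\equiv L+L(\tau)\ord\pmod{\Zp}.
\end{equation}
A norm from $\Q(\zeta)$ is a power of $N$ times a number congruent to $1$ modulo $N$, so $L^{(0)}$ takes values in $\Zp$. Define
$$C=\tfrac12\big(L\wedge L^{(0)}+\ord\wedge L^{(1)}\big):\ \textstyle\bigwedge^2K^\times\to\Qp/\Zp .$$
Both $\ord$ and $L^{(0)}$ vanish on units, so $C(\omega)=0$. We prove two identities for $C$.

First, for admissible $z\in K$,
\begin{equation}\label{eq_C1}
\sum_\tau\R(\sigma_\tau z)=C(\delta[z]).
\end{equation}
If $\ord(z)=0$, all the $\sigma_\tau z$ have the same reduction, which lies in $\F_N$. By Lemma \ref{lem_R}, $\R(\sigma_\tau z)=\R(z)+\frac12(L\wedge L_\tau)(\delta[z])$ and $(N-1)\R(z)=0$. This gives (\ref{eq_C1}). If $\ord(z)>0$, then $L_\tau(1-z)\in\Zp$. By (\ref{eq_Ltau}), the left side is $\frac12\big(L(z)L^{(0)}(1-z)+\ord(z)L^{(1)}(1-z)\big)$. This equals $C(\delta[z])$, because $L(1-z)L^{(0)}(z)\in\Zp$.

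Second, for $a\in\Delta$ and $\omega_0\in\bigwedge^2K^\times$,
\begin{equation}\label{eq_C2}
C((\sigma_a-1)\omega_0)=\tfrac12(N-1)L(a)\,(\ord\wedge L)(\omega_0)=\tfrac12\,\iota(\bar a\otimes\partial\omega_0).
\end{equation}
Indeed, the numbers $\epsilon_\tau=L(\tau/a)-L(\tau)+L(a)$ lie in $\Zp$, their sum is $(N-1)L(a)$, and
$$L^{(1)}\circ\sigma_a-L^{(1)}=-L(a)L^{(0)}+\sum_\tau\epsilon_\tau L_\tau .$$
The forms $\ord$ and $L^{(0)}$ are $\Delta$-invariant and $\Zp$-valued. Using (\ref{eq_Ltau}) we get, modulo $\Zp$,
$$2\,C\circ(\sigma_a-1)=L(a)\ord\wedge L^{(0)}-L(a)\ord\wedge L^{(0)}+\sum_\tau\epsilon_\tau\,\ord\wedge L .$$
This is the first equality in (\ref{eq_C2}). The second holds because $\ord\wedge L$ lifts $\log\circ\,\partial$.

Now let $a$ generate $\Delta$. We can write $\{\omega\}=(\sigma_a-1)k$ with $k\in\K$ fixed by complex conjugation. As $p$ is odd, $K_2(K)\otimes\Zp$ is the fixed part of $K_2(\Q(\zeta))\otimes\Zp$. So $k$ is the class of some $\omega_0\in\bigwedge^2K^\times$, and
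$$\omega=\delta\alpha+(\sigma_a-1)\omega_0,$$
where $\alpha$ is a combination of admissible elements of $K$. There is only one prime of $K$ above $N$, so $\mathrm{Tr}\,\alpha\in\mathcal A$. The element $\beta-\mathrm{Tr}\,\alpha$ is invariant and is killed by $\delta$. By Proposition \ref{prop_vanish}, (\ref{eq_C1}) and (\ref{eq_C2}),
$$\R(\beta)=\R(\mathrm{Tr}\,\alpha)=C(\delta\alpha)=-C((\sigma_a-1)\omega_0)=-\tfrac12\,\iota(\bar a\otimes\partial k).\qedhere$$
\end{proof}

It remains to construct $\beta$. For coprime positive integers $d\leq N$ and $b<N$, put
$$h(d,b)=\sum_{x\in\mu_d-\{1\}}\ \sum_{y\in\mu_b-\{1\}}\big[\vt(x)/\vt(y)\big].$$
Since $\vt(y)-\vt(x)=x^{-1}(x-y)(x-y^{-1})$, this is an invariant element of $\mathcal A$. By definition $\R(h(d,b))=F(d,b)$. For $d\leq N$ and any $b$ prime to $d$, put $S(b,d)=\sum_{x\in\mu_d-\{1\}}\vt(x)\wedge\vt(x^b)$. It depends only on $b$ modulo $d$. The following reciprocity law is close to the one used in \cite{RZ}. Its proof follows Eisenstein's proof of quadratic reciprocity by products of sines.

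\begin{lem}\label{lem_Herglotz}
We have $S(b,d)-S(d,b)=\delta h(d,b)+4\,d\wedge b$.
\end{lem}

\begin{proof}
We have $\delta[X/Y]=X\wedge(Y-X)-Y\wedge(Y-X)-X\wedge Y$. Sum this over $X=\vt(x)$ and $Y=\vt(y)$, using
$$\prod_{y\in\mu_b-\{1\}}(\vt(y)-\vt(x))=\pm\frac{\vt(x^b)}{\vt(x)},\qquad\prod_{y\in\mu_b-\{1\}}\vt(y)=b^2,$$
and the same identities with the roles of $b$ and $d$ exchanged. The three terms give $S(b,d)$, $-S(d,b)$ and $-4\,d\wedge b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Merel}]
For $0<a<N$, with the remainders $r_i$ as in the statement, put $h_a=\sum_ih(r_i,r_{i+1})$ and $s_a=\sum_ir_i\wedge r_{i+1}$. Iterating Lemma \ref{lem_Herglotz} gives
$$S(a,N)=\delta h_a+4s_a ,$$
and by definition $2f(a)=\R(h_a)+4B(s_a)$. Since $r_{i+1}\equiv r_{i-1}\pmod{r_i}$, the tame symbols of $s_a$ are trivial away from $N$. Its tame symbol at $N$ is $\bar a$.

Let $x=\sum_a\lambda_a\,\xi([a])\in IH_+$, so that $\sum_a\lambda_a\bar a=0$. By Tate's theorem, $\sum_a\lambda_as_a=\delta\alpha$ for some combination $\alpha$ of admissible rational numbers. The element $\beta=\sum_a\lambda_ah_a+4\alpha$ is invariant and satisfies
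$$\delta\beta=\sum_a\lambda_aS(a,N),\qquad\R(\beta)=2\sum_a\lambda_af(a).$$

Consider formal combinations of symbols $[c,d]$ with $c,d\in\Delta$, on which $\Delta$ acts diagonally. The formal boundary $[c,d]\mapsto\sigma_c-\sigma_d$ is $\Lambda$-linear with image $J$. The boundary of $\sum_a\lambda_a[1,a]$ lies in $J^2$, so it is the boundary of a $J$-linear combination of symbols. Subtracting that combination, we obtain an element $\tilde x=\sum\lambda_{c,d}[c,d]$ with zero boundary and with $\sum_{d/c=a}\lambda_{c,d}=\lambda_a$ for all $a$. It defines a closed cycle on $X_1(N)$, whose image in $H_+$ is congruent to $x$ modulo $I^2H_+$. Put
$$\omega=\sum_{c,d}\lambda_{c,d}\,\vt(\zeta^c)\wedge\vt(\zeta^d)=\sum_{c,d}\lambda_{c,d}\,\frac{\vt(\zeta^c)}{\vt(\zeta)}\wedge\frac{\vt(\zeta^d)}{\vt(\zeta)} .$$
The two sums agree because the boundary of $\tilde x$ is zero. The first one shows that $\mathrm{Tr}\,\omega=\delta\beta$ and $\{\omega\}=4\varpi(\tilde x)$. The second one shows that Proposition \ref{prop_eval} applies. With Proposition \ref{prop_LW}, we get
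$$2\sum_a\lambda_af(a)=\R(\beta)=-2\,\iota(\partial_2\overline\varpi(x))=2\,\iota(\mu_2(x)).$$
This is the formula of the theorem. It shows in particular that $\sum_a\lambda_af(a)=0$ whenever $\sum_a\lambda_a\,\xi([a])\in I^2H_+$, so $f$ is well defined on $H_+/I^2H_+$. The description of $I^2H_+$ follows, since $\iota\circ\mu_2$ is injective.
\end{proof}

\begin{rem}
Take $N=11$ and $p=5$. Here $T_2=-2$, so $5\,\xi([2])=-\eta_2\,\xi([2])$, and (\ref{eq_mu2}) gives $\iota\mu_2(5\,\xi([2]))=-10L(2)^2$. On the other side, the remainders are $11,2,1$, and $5F(11,2)=0$. We have $5\,(11\wedge2)=\delta[33]-5\,\delta[3]$ and $5\R(3)=0$. Since $3\equiv-2^3\pmod{11}$,
$$5f(2)=2\R(33)=L(33)L(32)=15L(2)^2 .$$
The two values agree, because $25L(2)^2\in\Z_5$.
\end{rem}

\end{document}
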